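\documentclass[10pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,stmaryrd,enumitem}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\orbit}{\mathscr{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
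\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tfl}{\mathfrak{t}^{\flat}}
\newcommand{\Tfl}{T^{\flat}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title[A global chart for extended orbits]{Moduli spaces of irregular singular connections via a global chart for extended orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20; Secondary: 34M35, 53D20}
\keywords{meromorphic connections, ramified formal types, extended orbits, symplectic reduction}

\begin{document}

\begin{abstract}
Bremer and Sage realized moduli spaces of connections on the projective line with prescribed, possibly ramified, formal types as symplectic reductions of products of extended orbits. We give a short, self-contained proof of their theorem. The local space in the unframed problem turns out to be a single coadjoint orbit of $\GL_n(\C[[t]])$. The local space in the framed problem has a global chart in which $\GL_n(\C)$ is a factor, the torus moment map is a coordinate, and the symplectic form has an invariant primitive. The theorem can be read off from this chart, with no use of the classification of regular strata or of the splitting theory for connections.
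\end{abstract}

\maketitle

\section{Introduction}

A linear differential equation on the Riemann sphere is seldom determined by its formal behavior at the singular points, and the equations that share given formal data form a space with a rich symplectic geometry. The model case is that of poles with regular semisimple leading coefficient, which is the setting of the isomonodromy equations of Jimbo, Miwa, and Ueno \cite{JMU}. Here, Boalch \cite[Proposition 2.1]{Boa} showed that the moduli space $\sM^*$ of connections on a trivial bundle is a symplectic reduction of a product of coadjoint orbits. Adding a framing at each pole gives a symplectic manifold $\tM^*$, from which $\sM^*$ is recovered by a torus reduction. Hiroe and Yamakawa \cite{HY} treat more general unramified poles.

Ramified singularities, such as those of the Airy equation and the Frenkel--Gross connection \cite{FG}, fall outside this setting. Bremer and Sage \cite[Theorem 5.6]{BS1} extended Boalch's result to formal types taking values in a possibly nonsplit Cartan subalgebra of $\gl_n(\C((t)))$. Their construction is used in the sequel \cite{BS2} and surveyed in \cite{Sa}; a different moduli problem for ramified connections, on curves of any genus, is studied by Inaba \cite{In}. The proof in \cite{BS1} first classifies regular strata, then splits a connection into blocks and diagonalizes each block. Two local spaces $\sM(A)$ and $\tM(A)$, the extended orbits, are attached to a formal type $A$ by parahoric reduction. Separate arguments show that $\GL_n(\C)$ acts freely on $\tM(A)$, that its moment map is a submersion, and that the torus action is Hamiltonian. One source of difficulty is that Boalch's decoupling lemma \cite[Lemma 2.4]{Boa}, which splits off a factor $T^*\GL_n(\C)$ from $\tM(A)$, fails for ramified types.

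In this paper, we deduce the theorem from two local facts. The first is that $\sM(A)$ is the coadjoint orbit of $A$ under $\GL_n(\C[[t]])$, exactly as in the unramified case. The second takes the place of decoupling. Let $\cB$ be the set of formal types that differ from $A$ only in degree zero. There is a finite-dimensional vector space $W$ of matrices and an isomorphism
\begin{equation*}
W\times\GL_n(\C)\times\cB\overset{\sim}{\longrightarrow}\tM(A)
\end{equation*}
under which the symplectic form at $(w,h,B)$ becomes $d\langle B,dg\,g^{-1}\rangle$, where $g=(1+w)h$. We do not know of an earlier source for either fact in the ramified case. Both group actions visibly preserve the primitive, so they are Hamiltonian. Moreover, $\tM^*$ is obtained by setting $h=1$ at one pole and requiring the residues to sum to zero. As a by-product, $\tM^*$ is a smooth affine variety when all of the formal types are irregular.

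Several ingredients have earlier sources. The map $\Phi$ in \eqref{winding} is the parahoric version of Boalch's winding map, and formula \eqref{dtheta} and the argument of Remark~\ref{sameform} follow \cite[Lemma 2.3]{Boa}. The decomposition \eqref{split} and Lemma~\ref{linear}(1) are graded forms of the tame corestriction and the trace computation in \cite[Proposition 2.11 and Lemma 4.23]{BS1}; gradings of this kind are also used in \cite{BS3}. Proposition~\ref{normal} is the part of \cite[Theorem 4.13]{BS1} that we need, and we prove it by adapting the classical recursion for a simple pole \cite{Wa}. The choice of $W$ is modeled on the graded slices of Kostant \cite{Ko} and Drinfeld--Sokolov \cite{DS}. No result from these works is assumed. Beyond basic facts on homogeneous spaces and coadjoint orbits, we use only the following consequence of Zariski's main theorem: a bijective morphism between smooth connected complex varieties is an isomorphism.

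The paper is organized as follows. Section~\ref{sec:strata} contains the linear algebra attached to a regular stratum, and Section~\ref{sec:conn} gives the normal form for formal connections. In Section~\ref{sec:moduli}, we state the main result (Theorem~\ref{main}), construct the chart, and prove the theorem. We end with the variant in which additional simple poles are allowed.

\section{Regular Strata}\label{sec:strata}

Let $\fo=\C[[t]]$, $F=\C((t))$, $G=\GL_n(\fo)$, $\fg=\gl_n(\fo)$, and $\tau=t\frac{d}{dt}$. The form
\begin{equation*}
\langle X,Y\rangle=\Res\Tr(XY)\frac{dt}{t}
\end{equation*}
on $\gl_n(F)$ is symmetric and invariant, and $\fg^\perp=t\fg$. We use it to identify the continuous dual $\fg^\vee$ with $\gl_n(F)/t\fg$, so that the coadjoint action of $G$ is conjugation. The map $\res:\fg^\vee\to\gl_n(\C)\cong\gl_n(\C)^\vee$ takes the coefficient of $t^0$.

\subsection{Gradings and Duality}

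Fix a divisor $e$ of $n$, and write $E_{ab}$ for the matrix units. Let $\varpi\in\fg$ be block diagonal with $n/e$ blocks of size $e$, each equal to
\begin{equation*}
E_{12}+E_{23}+\dots+E_{e-1,e}+tE_{e1}.
\end{equation*}
Then $\varpi^e=t$, and each block has determinant $\pm t$. Let $\tfl$ be the algebra of constant diagonal matrices that are scalar on each block, and let $\Tfl$ be its group of units. The algebra $\ft=\tfl((\varpi))$ is a product of $n/e$ copies of the field $\C((t^{1/e}))$. The maximal tori $T=\ft^\times$ are those used in \cite[Remark 4.16 and Section 5]{BS1}.

For $1\le a\le n$, let $\bar a\in\{1,\dots,e\}$ be congruent to $a$ modulo $e$. Give $t^kE_{ab}$ the degree $ek+\bar b-\bar a$, and let $\fP(j)$ be the finite-dimensional span of the monomials of degree $j$. Degrees add under multiplication, $\tau$ preserves each $\fP(j)$, and $\varpi$ has degree $1$. Set
\begin{equation*}
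\fP^j=\prod_{i\ge j}\fP(i),\qquad \fP=\fP^0,\qquad P=\fP^\times,\qquad P^j=1+\fP^j\quad(j\ge1).
\end{equation*}
Thus, $P$ is the parahoric subgroup stabilizing the lattice chain $(\varpi^i\fo^n)_{i\in\Z}$, with its congruence filtration. A closed subspace $\mathfrak a\subset\gl_n(F)$ is \emph{graded} if it contains the homogeneous components of its elements. For any subspace, we write $\mathfrak a(j)=\mathfrak a\cap\fP(j)$ and $\mathfrak a^j=\mathfrak a\cap\fP^j$. The spaces $\fg$, $t\fg$, and $\ft$ are graded, and $\ft(j)=\tfl\varpi^j$.

Let $\fu\subset\gl_n(\C)$ be the nilpotent algebra spanned by the $E_{ab}$ with $\bar a<\bar b$, and let $U=1+\fu$. We have
\begin{equation}\label{incl}
\fP\subset\fg,\qquad \fP^1=\fu\oplus t\fg,\qquad \ft\cap\fg=\ft^0.
\end{equation}
The first two statements hold because $|\bar b-\bar a|<e$. The third holds because the blocks of $\varpi^j$ have determinant $\pm t^j$, which is not in $\fo$ when $j<0$. It follows that $G=P^1\GL_n(\C)$ and $P^1\cap\GL_n(\C)=U$.

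The form pairs $\fP(j)$ perfectly with $\fP(-j)$ and trivially with the other graded pieces, so $(\fP^j)^\perp=\fP^{1-j}$. For $a,b\in\tfl$,
\begin{equation}\label{traces}
\langle a\varpi^j,b\varpi^{-j}\rangle=\Tr(ab),\qquad
\langle \tau(a\varpi^j),b\varpi^{-j}\rangle=\frac je\Tr(ab).
\end{equation}
For the second formula, apply $\Tr(\tau(y)y^{-1})=\tau(\det y)/\det y$ to each block $y$ of $\varpi^j$. Now let $\fm=\ft^\perp$. This is a graded subspace, and it contains $[\ft,\gl_n(F)]$ since $\ft$ is commutative. By \eqref{traces},
\begin{equation}\label{split}
\fP(j)=\ft(j)\oplus\fm(j),\qquad\text{and}\qquad \tau z-\frac je z\in\fm(j)\quad\text{for } z\in\ft(j).
\end{equation}

\subsection{Formal Types}

\begin{definition}\label{def:type}
A \emph{formal type} of depth $r\ge0$ is an element $A\in\ft(-r)\oplus\dots\oplus\ft(0)$ whose component $\xi$ of degree $-r$ has centralizer $\ft$ in $\gl_n(F)$. If $r=0$, we also require that $e=1$ and that the diagonal entries of $A$ be distinct modulo $\Z$. We call $\xi$ the \emph{leading term}, and we let $\cB(A)$ be the set of formal types of depth $r$ in $A+\tfl$.
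\end{definition}

If $r>0$, then $\cB(A)=A+\tfl$, and all of its elements have leading term $\xi$. If $r=0$, then $\cB(A)$ is the set of all diagonal matrices with entries distinct modulo $\Z$; it is open in $\tfl$ for the complex topology.

\begin{rmk}
This definition includes every formal type of \cite[Definition 4.15]{BS1}. There, a formal type is a functional on $\ft^0/\ft^{r+1}$, which by \eqref{traces} equals $\langle A,\cdot\rangle$ for a unique $A\in\ft(-r)\oplus\dots\oplus\ft(0)$. The stratum $(P,r,\langle\xi,\cdot\rangle)$ is required to be regular and centralized by $T$. One of the axioms for this \cite[Definition 3.2]{BS1} says that, for $j\ge1$, the stabilizer of $\xi+\fP^{j-r+1}$ in $P^j/P^{j+1}$ is the image of $T\cap P^j$. For $X\in\fP(j)$,
\begin{equation*}
(1+X)\xi(1+X)^{-1}-\xi=[X,\xi](1+X)^{-1},
\end{equation*}
so the axiom means that the centralizer of $\xi$ in $\fP(j)$ is $\ft(j)$. Multiplication by powers of $t$ extends this to all $j\in\Z$. Our condition for $r=0$ is another of the axioms, and the remaining ones will not be needed. Note also that two formal types agree as functionals on $\ft^1$ exactly when their difference lies in $\tfl$.
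\end{rmk}

\begin{lemma}\label{linear}
Let $A$ be a formal type of depth $r$ with leading term $\xi$.
\begin{enumerate}
\item For all $j$, $[\xi,\fP(j)]=\fm(j-r)$ and $[A,\fP^j]=[\xi,\fP^j]=\fm^{j-r}$.
\item Let $M,M'\in\xi+\fP^{1-r}$. If $X\in\fg$ and $MX-XM'\in t\fg$, then $X\in\tfl+\fP^1$. If in addition $X\in G$, then $X\in\Tfl P^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ad\xi:\fm(j)\to\fm(j-r)$ is injective because $\ft(j)\cap\fm(j)=0$. Since $\fm(j-r)=\varpi^{-r}\fm(j)$, the two spaces have equal dimension, and the map is bijective. Clearly $[A,\fP^j]\subset\fm^{j-r}$. Conversely, given $Y\in\fm^{j-r}$, we can now choose $X\in\fP(j)$ with $Y-[A,X]\in\fm^{j-r+1}$. Repeating this step and summing gives $Y\in[A,\fP^j]$. The same argument applies to $\xi$ in place of $A$.

For (2), suppose that $X\notin\fP^1$, and let $X_j$, with $j\le0$, be its nonzero component of lowest degree. The component of $MX-XM'$ in degree $j-r\le0$ is $[\xi,X_j]$, and it vanishes because $t\fg\subset\fP^1$. Hence $X_j\in\ft\cap\fg$. By \eqref{incl}, $j=0$ and $X_0\in\tfl$. Finally, the value of $X$ at $t=0$ lies in $X_0+\fu$ and so has determinant $\det X_0$. Therefore, $X_0\in\Tfl$ when $X\in G$.
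\end{proof}

\section{Connections and Formal Types}\label{sec:conn}

Write a connection on $F^n$ as $d+M\frac{dt}{t}$ with $M\in\gl_n(F)$. Its \emph{principal part} is the image of $M$ in $\fg^\vee$. The gauge action is
\begin{equation*}
g\cdot M=gMg^{-1}-\tau(g)g^{-1}.
\end{equation*}
For $g\in G$, the last term lies in $t\fg$, so $G$ acts on principal parts by the coadjoint action.

\begin{proposition}\label{normal}
Let $A$ be a formal type of depth $r$.
\begin{enumerate}
\item Every $M\in A+\fP^1$ is $P^1$-gauge equivalent to $A$.
\item If $r>0$, every $M\in A+\fP$ is $P^1$-gauge equivalent to an element of $\cB(A)$.
\item Distinct elements of $\cB(A)$ are not $P^1$-conjugate in $\fg^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=\tau+\ad A$. We claim that
\begin{equation}\label{onto}
\fP(j)\subset D(\fP^j)+\fP^{j+1}\qquad\text{for } j\ge1.
\end{equation}
If $r=0$, then $D$ multiplies $t^jE_{ab}$ by $j+A_{aa}-A_{bb}\ne0$. If $r>0$, then \eqref{split} and Lemma~\ref{linear}(1) show that each element of $\fP(j)$ has the form $\tau z+[\xi,Y]$ with $z\in\ft(j)$ and $Y\in\fP(j+r)$. Since $[A,z]=0$ and $\tau Y\in\fP^{j+1}$, this element is congruent to $D(z+Y)$ modulo $\fP^{j+1}$. The claim follows.

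The equation $p\cdot M=A$ is equivalent to the linear equation
\begin{equation*}
R(p):=p(M-A)-Dp=0.
\end{equation*}
If $M\in A+\fP^1$, then $R(1)\in\fP^1$, and $R(X)\equiv-DX\pmod{\fP^{j+1}}$ for $X\in\fP^j$. By \eqref{onto}, we may successively choose $X_j\in\fP^j$ so that $R(1+X_1+\dots+X_j)\in\fP^{j+1}$. The element $p=1+\sum_jX_j\in P^1$ proves (1).

For (2), write the degree zero component of $M-A$ as $\lambda+[\xi,Y]$ with $\lambda\in\tfl$ and $Y\in\fP(r)$. Then
\begin{equation*}
(1+Y)\cdot M\equiv M+[Y,\xi]\equiv A+\lambda\pmod{\fP^1},
\end{equation*}
and we apply (1) to the formal type $A+\lambda$.

Finally, let $B\in\cB(A)$, $\lambda\in\tfl$, and $p\in P^1$ satisfy $pBp^{-1}\equiv B+\lambda\pmod{t\fg}$. Then $[p,B]\equiv\lambda p\equiv\lambda\pmod{\fP^1}$. Since $[p,B]\in\fm$, we obtain $\lambda\in\ft(0)\cap\fm(0)=0$.
\end{proof}

\begin{corollary}\label{equiv}
Let $B$ be a formal type of depth $r$ with leading term $\xi$. The following conditions on $M\in\gl_n(F)$ are equivalent:
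\begin{enumerate}
\item $M\in\xi+\fP^{1-r}$, and $M$ is $G$-gauge equivalent to $B$;
\item the principal part of $M$ is $P^1$-conjugate to $B$;
\item $M$ is $P^1$-gauge equivalent to an element of $B+\fP^1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $g\cdot M=B$. Then $gM-Bg=\tau g\in t\fg$, so $g\in\Tfl P^1$ by Lemma~\ref{linear}(2). As $\Tfl$ fixes $B$, we get (2). Next, (2) implies (3) because $t\fg\subset\fP^1$. Finally, (3) implies (1) by Proposition~\ref{normal}(1), since the gauge action of $P^1$ preserves $\xi+\fP^{1-r}$.
\end{proof}

\section{Moduli Spaces}\label{sec:moduli}

Fix distinct points $x_1,\dots,x_m\in\proj^1$, with $m\ge1$, and a local parameter $t$ at each of them. Let $\bfA=(A_1,\dots,A_m)$ be a collection of formal types at these points. The integers $e$ and $r$ may vary with the point, and a subscript $i$ marks the objects attached to $x_i$.

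We consider pairs $(V,\nabla)$ in which $V$ is a trivializable bundle of rank $n$ on $\proj^1$ and $\nabla$ is a meromorphic connection with no poles outside $\{x_i\}$. After choosing one global trivialization, we identify the others with elements of $\GL_n(\C)$, and we write $d+M_i\frac{dt}{t}$ for the expansion of $\nabla$ at $x_i$.

\begin{definition}\label{def:moduli}
A trivialization $h\in\GL_n(\C)$ is a \emph{compatible framing of type $B$} at $x_i$ if $hM_ih^{-1}$ satisfies the conditions of Corollary~\ref{equiv}. This depends only on the coset $U_ih$.
\begin{enumerate}
\item $\sM^*(\bfA)$ is the set of isomorphism classes of pairs $(V,\nabla)$ that admit a compatible framing of type $A_i$ at each $x_i$. Such pairs are called \emph{framable}.
\item $\tM^*(\bfA)$ is the set of isomorphism classes of triples $(V,\nabla,(U_ih_i)_i)$, where $h_i$ is a compatible framing at $x_i$ whose type lies in $\cB(A_i)$. Such triples are called \emph{framed}.
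\end{enumerate}
\end{definition}

\begin{rmk}
These are the moduli spaces of \cite[Definitions 5.2 and 5.4]{BS1}. The condition $hM_ih^{-1}\in\xi+\fP^{1-r}$ says that $\nabla$ contains the given stratum, and condition (3) of Corollary~\ref{equiv} is the one used in \cite[Definition 4.19]{BS1} to assign a formal type. We make two conventions explicit. First, formal types are taken relative to the lattice defined by $V$, as in \cite[Remark 5.5]{BS1}. Second, an isomorphism of triples must respect the cosets $U_ih_i$. The wording of \cite[Definition 5.4]{BS1} mentions only the associated strata, which do not distinguish framings in the same $\Tfl_i$-orbit. However, the proof given there and the restatement in \cite[Section 3]{BS2} both work with the cosets.
\end{rmk}

All symplectic forms are holomorphic. If a group $H$ acts on a symplectic manifold $(\sX,\omega)$, preserving $\omega$, a \emph{moment map} is an equivariant map $\mu:\sX\to\mathfrak h^\vee$ such that $d\langle\mu,Z\rangle=\iota_{Z_{\sX}}\omega$ for $Z\in\mathfrak h$. Here, $Z_{\sX}$ is the vector field generated by $Z$. For an $H$-invariant $c\in\mathfrak h^\vee$, the reduction $\sX\sslash_cH$ is the orbit space $\mu^{-1}(c)/H$. If $\omega=d\theta$ for an $H$-invariant one-form $\theta$, Cartan's formula shows that a moment map is given by
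\begin{equation}\label{cartan}
\langle\mu,Z\rangle=-\theta(Z_{\sX}).
\end{equation}

The extended orbits $\sM_i=\sM(A_i)$ and $\tM_i=\tM(A_i)$ are defined in Section~\ref{sec:ext}. Let $\Lambda_i\in(\tfl_i)^\vee$ be the restriction of $\langle A_i,\cdot\rangle$, and set $\Lambda=(\Lambda_i)$ and $\bfT=\prod_i\Tfl_i$.

\begin{theorem}[Bremer--Sage]\label{main}
The spaces $\sM_i$ and $\tM_i$ are symplectic manifolds with Hamiltonian actions of $\GL_n(\C)$, and the following statements hold.
\begin{enumerate}
\item $\sM^*(\bfA)\cong\bigl(\prod_i\sM_i\bigr)\sslash_0\GL_n(\C)$.
\item $\tM^*(\bfA)\cong\bigl(\prod_i\tM_i\bigr)\sslash_0\GL_n(\C)$, and this reduction is a symplectic manifold.
\item The action of $\bfT$ on the framings is a Hamiltonian action on $\tM^*(\bfA)$, and
\begin{equation*}
\sM^*(\bfA)\cong\tM^*(\bfA)\sslash_{-\Lambda}\bfT.
\end{equation*}
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

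\subsection{Extended Orbits}\label{sec:ext}

Fix a formal type $A$ of depth $r$ with leading term $\xi$, and write $\cB=\cB(A)$. Let $\orbit$ be the $P$-orbit of $A$ in $\fP^\vee=\gl_n(F)/\fP^1$, and let $\orbit^1$ be its $P^1$-orbit in $(\fP^1)^\vee=\gl_n(F)/\fP$. Note that $P^1\backslash G=U\backslash\GL_n(\C)$ and $P\backslash G=Q\backslash\GL_n(\C)$, where $Q=P\cap\GL_n(\C)$.

\begin{definition}[{\cite[Definitions 5.10 and 5.22]{BS1}}]
The \emph{extended orbits} of $A$ are
\begin{align*}
\sM(A)&=\{(Pg,\alpha)\in(P\backslash G)\times\fg^\vee\mid g\alpha g^{-1}+\fP^1\in\orbit\},\\
\tM(A)&=\{(P^1g,\alpha)\in(P^1\backslash G)\times\fg^\vee\mid g\alpha g^{-1}+\fP\in\orbit^1\}&&\text{if } r>0,\\
\tM(A)&=\{(h,\alpha)\in\GL_n(\C)\times\gl_n(\C)\mid h\alpha h^{-1}\in\cB\}&&\text{if } r=0.
\end{align*}
In the last case, $U$ is trivial, so $\tM(A)$ again lies in $(P^1\backslash G)\times\fg^\vee$. An element $\gamma\in\GL_n(\C)$ acts on these spaces by $g\mapsto g\gamma^{-1}$ and $\alpha\mapsto\gamma\alpha\gamma^{-1}$.
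\end{definition}

Every $\alpha$ occurring here lies in the finite-dimensional space $t^{-r}\fg/t\fg$. The normal subgroup $1+t^{r+1}\fg\subset P^1$ of $G$ acts trivially on this space, and we divide by it whenever we treat $G$ or one of its subgroups as a variety.

Both extended orbits are smooth and connected. Indeed, each is a homogeneous fiber bundle over its first factor. The fiber is the preimage of $\orbit$ or $\orbit^1$ under a linear surjection of finite-dimensional spaces, except that the fiber of $\tM(A)$ is $\cB$ when $r=0$.

For $B\in\cB$, let $K_B\subset P^1$ be the stabilizer in $P^1$ of $B\in\fg^\vee$. Define
\begin{equation}\label{winding}
\Phi:G\times\cB\to\tM(A),\qquad \Phi(g,B)=(P^1g,\,g^{-1}Bg).
\end{equation}

\begin{proposition}\label{orbits}\mbox{}
\begin{enumerate}
\item The map $\Phi$ is surjective, and its fibers are the sets $K_Bg\times\{B\}$.
\item The stabilizer of $A\in\fg^\vee$ in $G$ is $\Tfl\ltimes K_A$. The projection $(Pg,\alpha)\mapsto\alpha$ is an isomorphism from $\sM(A)$ onto the coadjoint $G$-orbit of $A$.
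\end{enumerate}
\end{proposition}

\begin{proof}
Surjectivity of $\Phi$ is clear if $r=0$. Suppose that $r>0$ and $(P^1g,\alpha)\in\tM(A)$. We may choose $g$ in its coset so that $g\alpha g^{-1}\equiv A\pmod\fP$. By Proposition~\ref{normal}(2), a further change of $g$ within the coset gives $g\alpha g^{-1}\in\cB$. The description of the fibers follows from Proposition~\ref{normal}(3).

In the same way, Proposition~\ref{normal}(1) shows that $\sM(A)=\{(Pg,g^{-1}Ag)\mid g\in G\}$. By Lemma~\ref{linear}(2), the stabilizer of $A$ lies in $\Tfl P^1$. It contains $\Tfl$, so it equals $\Tfl\ltimes K_A$. In particular, it lies in $P$, and $g^{-1}Ag$ determines $Pg$. The projection is therefore a bijective morphism of smooth connected varieties, hence an isomorphism.
\end{proof}

We give $\sM(A)$ the Kirillov--Kostant form of this coadjoint orbit, whose value on the tangent vectors $[\alpha,Z]$ and $[\alpha,Z']$ is $\langle\alpha,[Z,Z']\rangle$. The action of $\GL_n(\C)\subset G$ is then Hamiltonian with moment map $\res\alpha$.

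The key step is to find a single transversal that works for all of the groups $K_B$.

\begin{lemma}\label{slice}
There is a finite-dimensional subspace $W\subset\fP^1$, stable under conjugation by $\Tfl$, such that the multiplication map
\begin{equation*}
K_B\times(1+W)\times\GL_n(\C)\to G
\end{equation*}
is bijective for every $B\in\cB$.
\end{lemma}

\begin{proof}
If $r=0$, then $K_B=1+t\fg$, and we take $W=0$. Assume that $r>0$. Put $\fk_B=\{X\in\fP^1\mid[B,X]\in t\fg\}$, so that $K_B=1+\fk_B$, and define $\fk_\xi$ in the same way. The space $\fk_\xi$ is graded and $\Tfl$-stable, and it contains $\fP^{r+e}$.

We first check that $\fk_\xi\cap\fu=0$. If $X\in\fu$, then $[\xi,X]$ involves no positive powers of $t$, so it lies in $t\fg$ only if it vanishes. In that case, $X$ is a nilpotent element of the product of fields $\ft$, and $X=0$. Choosing a $\Tfl$-stable complement in each degree, we obtain a finite-dimensional graded space $W$ with
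\begin{equation*}
\fP^1=\fk_\xi\oplus\fs,\qquad\text{where }\fs=W\oplus\fu.
\end{equation*}

Now fix $B\in\cB$ and $j\ge1$. By Lemma~\ref{linear}(1), the maps $\fP^j\to\fg^\vee$ induced by $\ad\xi$ and $\ad B$ have the same image $I_j$. The first map takes $\fs^j$ isomorphically onto $I_j$. The second is injective on $\fs^j$: if $X_i$ is the lowest nonzero component of $X\in\fs^j$, then $[B,X]$ has the component $[\xi,X_i]\notin t\fg$ in degree $i-r$. Counting dimensions, the second map also takes $\fs^j$ isomorphically onto $I_j$. Therefore,
\begin{equation}\label{filtered}
\fP^j=\fk_B^j\oplus W^j\oplus\fu^j\qquad\text{for all } j\ge1.
\end{equation}

Decompose $X\in\fP^1$ accordingly as $k+w+u$, and write
\begin{equation*}
(1+k)(1+w)(1+u)=1+X+q(X),\qquad q(X)=kw+ku+wu+kwu.
\end{equation*}
By \eqref{filtered}, $X\equiv X'\pmod{\fP^j}$ implies $q(X)\equiv q(X')\pmod{\fP^{j+1}}$. Hence, for each $p\in P^1$, the map $X\mapsto p-1-q(X)$ is a contraction of the complete space $\fP^1$ and has a unique fixed point. In other words, $K_B\times(1+W)\times U\to P^1$ is bijective. The lemma follows, since $G=P^1\GL_n(\C)$ and $P^1\cap\GL_n(\C)=U$.
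\end{proof}

Fix such a $W$. Let $\sigma:W\times\GL_n(\C)\times\cB\to G\times\cB$ be the map $\sigma(w,h,B)=((1+w)h,B)$, and define a one-form on $G\times\cB$ by
\begin{equation*}
\theta=\langle B,dg\,g^{-1}\rangle.
\end{equation*}

\begin{proposition}\label{chart}\mbox{}
\begin{enumerate}
\item The map $\Phi\circ\sigma:W\times\GL_n(\C)\times\cB\to\tM(A)$ is an isomorphism, and it identifies $\sigma^*d\theta$ with a symplectic form $\omega$ on $\tM(A)$.
\item The formula $s(P^1g,\alpha)=(P^1sg,\alpha)$ defines an action of $\Tfl$ on $\tM(A)$ that commutes with $\GL_n(\C)$. The actions of $\GL_n(\C)$ and $\Tfl$ are Hamiltonian, with moment maps $\res\alpha$ and $-\langle B,\cdot\rangle|_{\tfl}$ respectively.
\item The level set $\{B=A\}$ of the second moment map is a principal $\Tfl$-bundle over $\sM(A)$, via $(P^1g,\alpha)\mapsto(Pg,\alpha)$. The restriction of $\omega$ to this level set is the pullback of the form on $\sM(A)$.
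\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Phi\circ\sigma$ is bijective by Proposition~\ref{orbits}(1) and Lemma~\ref{slice}. When $r>0$, it is a morphism of smooth connected varieties, so it is an isomorphism. When $r=0$, its inverse is $(h,\alpha)\mapsto(0,h,h\alpha h^{-1})$.

Represent a tangent vector to $G\times\cB$ at $(g,B)$ by $(X,\lambda)\in\fg\times\tfl$, where $\dot g=Xg$ and $\dot B=\lambda$. The Maurer--Cartan equation gives
\begin{equation}\label{dtheta}
\begin{aligned}
d\theta\bigl((X,\lambda),(X',\lambda')\bigr)
&=\langle\lambda,X'\rangle-\langle\lambda',X\rangle+\langle B,[X,X']\rangle\\
&=\langle\lambda+[B,X],X'\rangle-\langle\lambda',X\rangle.
\end{aligned}
\end{equation}
On the other hand, the derivative of $g^{-1}Bg$ along $(X,\lambda)$ is $g^{-1}(\lambda+[B,X])g$. Thus,
\begin{align*}
\ker d\theta&=\{(X,\lambda)\mid\lambda+[B,X]\in t\fg\text{ and } X\perp\tfl\},\\
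\ker d\Phi&=\{(X,\lambda)\mid\lambda+[B,X]\in t\fg\text{ and } X\in\fP^1\}.
\end{align*}
Suppose that $\lambda+[B,X]\in t\fg$. Pairing with $\tfl$ gives $\lambda=0$, and then $X\in\tfl+\fP^1$ by Lemma~\ref{linear}(2). For such $X$, the conditions $X\perp\tfl$ and $X\in\fP^1$ are equivalent. Hence the two kernels coincide. Since $\Phi\circ\sigma$ is an isomorphism, $d\sigma$ is injective with image complementary to this common kernel. It follows that $\sigma^*d\theta$ is nondegenerate, proving (1).

In the chart, the two actions are
\begin{equation}\label{actions}
\gamma(w,h,B)=(w,h\gamma^{-1},B),\qquad s(w,h,B)=(sws^{-1},sh,B).
\end{equation}
They take $g=(1+w)h$ to $g\gamma^{-1}$ and $sg$ respectively. Both preserve $\theta$, the second because $s$ commutes with $B$. By \eqref{cartan}, the moment maps pair with $Z\in\gl_n(\C)$ and $z\in\tfl$ to give $\langle B,gZg^{-1}\rangle=\langle\alpha,Z\rangle$ and $-\langle B,z\rangle$. This proves (2).

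By Proposition~\ref{orbits}, the map in (3) is the principal $\Tfl$-bundle $K_A\backslash G\to(\Tfl\ltimes K_A)\backslash G$. Along $B=A$, formula \eqref{dtheta} reduces to $\langle A,[X,X']\rangle$, which is the pullback of the Kirillov--Kostant form by $g\mapsto g^{-1}Ag$.
\end{proof}

\begin{rmk}\label{sameform}
Our symplectic forms agree with those of \cite{BS1}; in particular, $\omega$ does not depend on $W$. Write $T^*G=G\times\fg^\vee$, with symplectic form $d\langle\alpha,g^{-1}dg\rangle$. For $r>0$, the form on $\tM(A)$ in \cite[Proposition 5.11]{BS1} is defined by reducing $T^*G\times\orbit^1$ by $P^1$. The zero level consists of the triples $(g,\alpha,\beta)$ with $\beta=g\alpha g^{-1}+\fP$, and
\begin{equation*}
(g,B)\mapsto(g,\,g^{-1}Bg,\,A+\fP)
\end{equation*}
is a lift of $\Phi$ to this level. Its last component is constant, and it pulls $\langle\alpha,g^{-1}dg\rangle$ back to $\theta$. The reduced form therefore pulls back under $\Phi$ to $d\theta$, so it equals $\omega$. The same computation with $B=A$, and with $P$, $\orbit$, and $A+\fP^1$ in place of $P^1$, $\orbit^1$, and $A+\fP$, handles $\sM(A)$. For $r=0$, the forms in \cite{BS1} are the Kirillov--Kostant form on $\sM(A)$ and the restriction to $\tM(A)$ of the form on $T^*\GL_n(\C)$, which is again $d\theta$.
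\end{rmk}

\begin{rmk}
Since $\tau(\fg)\subset t\fg$, formula \eqref{split} gives $\fm^1+t\fg=\fP^1$. For $r>0$, the isomorphism $W\oplus\fu\cong I_1=(\fm^{1-r}+t\fg)/t\fg$ then shows that $\dim W=r\dim\fm(0)=r(n^2-n)/e$. For example, if $e=n\ge2$ and $r=1$, then $\tM(A)\cong\GL_n(\C)\times\C^n$. This space is too small to have $T^*\GL_n(\C)$ as a factor, so the decoupling of \cite{Boa} cannot hold here.
\end{rmk}

\subsection{Proof of the theorem}\label{sec:proof}

The assertions about $\sM_i$ and $\tM_i$ were established in Section~\ref{sec:ext}. Let $\mu$ and $\tmu$ be the moment maps for the diagonal actions of $\GL_n(\C)$ on $\prod_i\sM_i$ and $\sX=\prod_i\tM_i$. Each is given by $\sum_i\res\alpha_i$. We now write $\omega$ for the product form on $\sX$.

\begin{proof}[Proof of Theorem~\ref{main}]
By partial fractions, a tuple $(\alpha_i)\in\prod_i\fg_i^\vee$ is the collection of principal parts of a connection on $\mathcal O_{\proj^1}^n$ with no other poles if and only if $\sum_i\res\alpha_i=0$, and this connection is unique. By condition (2) of Corollary~\ref{equiv}, $h$ is a compatible framing of type $B$ at $x_i$ if and only if $(P_i^1h,\alpha_i)\in\Phi_i(G_i\times\{B\})$. In particular, a compatible framing of type $A_i$ exists if and only if $\alpha_i$ lies in the coadjoint $G_i$-orbit of $A_i$. Proposition~\ref{orbits} thus identifies the framable connections on $\mathcal O_{\proj^1}^n$ with $\mu^{-1}(0)$ and the framed ones with $\sZ=\tmu^{-1}(0)$. The automorphism group of $\mathcal O_{\proj^1}^n$ is $\GL_n(\C)$, and it acts on these sets by the diagonal actions. Passing to orbits gives (1) and the bijection in (2).

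Next, let $h_1:\sX\to\GL_n(\C)$ be the middle coordinate in the chart for $\tM_1$. By \eqref{actions}, $h_1(\gamma y)=h_1(y)\gamma^{-1}$, so $\GL_n(\C)$ acts freely on $\sX$. The moment map identity shows that $\ker d\tmu$ is the $\omega$-orthogonal of the tangent space to the orbit, which has dimension $n^2$. Hence $\tmu$ is a submersion, $\sZ$ is a submanifold, and the kernel of $\omega|_{\sZ}$ at each point is the tangent space to the orbit. By equivariance, $h_1|_{\sZ}$ is also a submersion. Therefore,
\begin{equation}\label{model}
\sS=\{y\in\sX\mid h_1(y)=1,\ \tmu(y)=0\}
\end{equation}
is a closed submanifold of $\sX$. The action map $\GL_n(\C)\times\sS\to\sZ$ is an isomorphism, with inverse $y\mapsto(h_1(y)^{-1},h_1(y)y)$. It follows that $\sZ/\GL_n(\C)\cong\sS$, and that $\omega|_{\sS}$ is a symplectic form whose pullback to $\sZ$ is $\omega|_{\sZ}$. This completes the proof of (2).

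By Proposition~\ref{chart}(2), $\bfT$ acts on $\sX$, commutes with $\GL_n(\C)$, and preserves $\omega$ and $\tmu$. Its moment map depends only on the coordinates $B_i$, so it is $\GL_n(\C)$-invariant. The action and this map therefore descend to $\sZ/\GL_n(\C)$. Invariance of the form and the moment map identity hold on the quotient because they hold after pullback to $\sZ$.

Finally, let $\sZ_{\bfA}\subset\sZ$ be the locus where $B_i=A_i$ for all $i$. This is the preimage in $\sZ$ of the level $-\Lambda$. By Proposition~\ref{chart}(3), $\sZ_{\bfA}\to\mu^{-1}(0)$ is a $\GL_n(\C)$-equivariant principal $\bfT$-bundle. We obtain homeomorphisms
\begin{equation*}
\tM^*(\bfA)\sslash_{-\Lambda}\bfT\cong\sZ_{\bfA}/(\GL_n(\C)\times\bfT)\cong\mu^{-1}(0)/\GL_n(\C)\cong\sM^*(\bfA).
\end{equation*}
They respect the symplectic structures, in the sense that the forms on $\tM^*(\bfA)$ and on $\prod_i\sM_i$ both pull back to the restriction of $\omega$ to $\sZ_{\bfA}$. This proves (3).
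\end{proof}

\begin{rmk}
The model \eqref{model} shows that the symplectic form on $\tM^*(\bfA)$ is exact. If every $r_i$ is positive, then $\sX$ is an affine variety and $\sS$ is Zariski closed in it, so $\tM^*(\bfA)$ is a smooth affine variety (possibly empty).
\end{rmk}

We close with the variant that allows further regular singular points. Choose distinct points $y_1,\dots,y_\ell$ outside $\{x_i\}$ and adjoint orbits $\orbit_1,\dots,\orbit_\ell\subset\gl_n(\C)$. Modify both parts of Definition~\ref{def:moduli} by allowing $\nabla$ at most a simple pole at each $y_j$, with residue in $\orbit_j$; no framing is chosen at $y_j$. For nonresonant orbits, the following is \cite[Theorem 5.26]{BS1}.

\begin{corollary}
Theorem~\ref{main} holds for the modified moduli spaces, provided that $\prod_i\sM_i$ and $\prod_i\tM_i$ are each multiplied by $\prod_j\orbit_j$.
\end{corollary}

\begin{proof}
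The trace form makes $\orbit_j$ a coadjoint orbit of $\GL_n(\C)$, whose points are the permitted principal parts at $y_j$. Its moment map is the inclusion, so the total moment map is still the sum of all residues. Let $\bfT$ act trivially on the new factors. The coordinate $h_1$ is still available, and the proof above applies without change.
\end{proof}

\end{document}
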